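\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\begin{document}

\title{Topological rigidity of automorphisms of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the complex structure of a K3 surface from the action of its automorphisms on the underlying topological space. Let $X$ be a projective K3 surface whose Picard lattice has rank $\ge 6$ and is not one of the finitely many $2$-reflective lattices of elliptic or parabolic type. Then every homeomorphism from $X$ to a K3 surface $X'$ which takes orbits of $\Aut(X)$ into orbits of $\Aut(X')$ is holomorphic or antiholomorphic.

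The main step concerns a single automorphism of entropy zero. We classify, up to topological conjugacy, the fibrewise translations of infinite order of all relatively minimal elliptic surfaces with $\chi(\cO)>0$. Up to complex conjugation, the conjugacy class determines the Jacobian surface with its section. For Enriques and Halphen surfaces it determines the surface itself.
\end{abstract}

\maketitle

\section{Introduction}

The Picard lattice $S_X$ of a complex projective K3 surface $X$ determines $\Aut(X)$ up to finite groups \cite{PS}. Nikulin's theory of $2$-reflective lattices \cite{N1,N2,N3} shows that this group is rarely small: in rank $\ge 3$, only finitely many $S_X$ have a non-zero sublattice on which $\Aut(X)$ acts through a finite group. These results describe an action on a lattice, and that action does not see the $20-\rk S_X$ moduli of $X$.

We show that the action on the topological space $X$ does see them. Theorem 4 is a rigidity theorem of Mostow type for every K3 surface with $\rk S_X\ge 6$ and infinite automorphism group. It holds in its strongest form outside Nikulin's parabolic type, and it describes the flexibility which remains in that type. Theorem 3 gives the same rigidity on Enriques and rational surfaces. Kummer surfaces are not exceptions.

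Both theorems rest on the rigidity of one translation along an elliptic fibration (Theorems 1 and 2). If two translations are topologically conjugate, the conjugacy gives two period maps $\tau,\tau'$ on one base, holomorphic for two different complex structures. We prove that $\tau=\tau'$ by counting the zeros of the continuous function $\Delta(\tau)\Delta(\tau')(\tau'-\tau)^{12}$.

The dynamics of these translations and of groups containing them was studied by Cantat \cite{C2}, Duistermaat \cite{D}, and Cantat and Dujardin \cite{CD1,CD2}. We take from them the description of fibres as orbit closures. Farb and Looijenga \cite{FL} study the isotopy classes of translations. Our count is modelled on Ulmer and Urz\'ua's count of the critical points of the Betti map of one section \cite{UU}; see also \cite{CDMZ}. For rigidity of holomorphic maps modelled on affine maps of homogeneous spaces, see \cite{Gh,Z}. We do not know of an earlier topological classification of these translations. Groups without parabolic elements are not treated here (see 4.3).

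\section{Twists of elliptic surfaces and their Jacobians}

We begin with some facts from Kodaira's theory \cite{K}. They can also be found in \cite[Ch.~V]{BHPV}, \cite[Ch.~I]{FM} and \cite[\S\S2--3]{UU}.

An \emph{elliptic surface} is a smooth compact connected complex surface $X$ with a holomorphic map $\pi:X\to B$ onto a Riemann surface, whose fibres $X_b$ are connected and whose general fibre has genus one. We allow multiple fibres and $(-1)$-curves in fibres. The \emph{Jacobian} $J\to B$ is a relatively minimal elliptic surface with a zero section. Let $B^\circ$ be the complement of a finite set containing the critical values of $\pi$. For $b\in B^\circ$ the group $J_b$ acts simply transitively on $X_b$, and we write this action additively. We have $\chi(\cO_X)=\chi(\cO_J)$, and this number is positive exactly when $J$ has a singular fibre. We write $\overline X$ for $X$ with the conjugate complex structure.

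The points at which $J\to B$ is smooth form a family of Lie groups. Its Lie algebra is a line bundle $\cL$ of degree $-\chi(\cO_X)$, and $\exp:\cL\to J$ maps onto the identity components. Over $B^\circ$ the kernel of $\exp$ is the local system $V$ with stalks $H_1(X_b,\Z)$. An oriented local basis of $V$ identifies $J_b$ with $\C/(\Z+\Z\tau(b))$, where $\tau$ is holomorphic and $\im\tau>0$. The monodromy group of $V$ is finite if the $j$-invariant is constant. Otherwise it has finite index in $SL_2(\Z)$.

Let $\sigma$ be a holomorphic section of $J$, and write $\sigma=\exp z$ locally on $B^\circ$. The real analytic functions $x,y$ with values in $\R$ defined by
\[
z=x+\tau y
\]
are the \emph{Betti coordinates} of $\sigma$. A small disc about any point of $B$ has a cyclic cover, branched only at the centre and depending only on the local monodromy, over which one of the following holds in a suitable basis.

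\begin{itemize}
\item[(I)] The monodromy is trivial. The functions $\tau$ and $z$ extend holomorphically to the centre, and $\im\tau>0$ there.
\item[(II)] The monodromy is unipotent and acts by $\tau\mapsto\tau+n$ with $n>0$. The function $q=e^{2\pi i\tau/n}$ is a coordinate at the centre, and $z=(l/n)\tau+z_0(q)$ with $l\in\Z$ and $z_0$ holomorphic at $0$.
\end{itemize}
Case (II) occurs exactly at the poles of $j$.

\begin{definition}
A \emph{twist} of an elliptic surface $X$ is an automorphism $f$ of infinite order which acts on each smooth fibre by a translation. It is the translation by a holomorphic section $\sigma$ of $J$ of infinite order.
\end{definition}

Objects attached to a second elliptic surface $X'$ carry a prime. A prime never denotes a derivative.

\begin{theorem}
Let $f$ and $f'$ be twists of elliptic surfaces $X$ and $X'$, where $\chi(\cO_X)>0$. Let $h:X\to X'$ be a homeomorphism with $hf=f'h$. After replacing $X'$ by $\overline{X'}$ if necessary, there are a biholomorphic map $\varphi:B\to B'$ and a holomorphic isomorphism of Jacobians $A:J\to J'$ over $\varphi$ such that
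\begin{equation}\label{affine}
\pi'h=\varphi\pi,\qquad A\sigma=\sigma'\varphi,\qquad h(p+a)=h(p)+A(a).
\end{equation}
The last identity holds for $p\in X_b$, $a\in J_b$ and all but finitely many $b$.
\end{theorem}

Theorem 1 will follow from Lemmas 1 and 2. The first gives $\varphi$ and $A$ as continuous maps, and the second shows that they respect the periods.

\begin{lemma}
There is a homeomorphism $\varphi:B\to B'$ with $\pi'h=\varphi\pi$. Let $B^\circ$ be the set of regular values $b$ of $\pi$ for which $\varphi(b)$ is a regular value of $\pi'$. Over $B^\circ$, the isomorphism of real tori $A:J_b\to J'_{\varphi(b)}$ induced by $h_*:V\to\varphi^*V'$ satisfies \eqref{affine}. After replacing $X'$ by $\overline{X'}$ if necessary, both $\varphi$ and $A$ preserve orientation.
\end{lemma}

\begin{proof}
The Betti coordinates of $\sigma$ are not constant on any open set. Otherwise, by analytic continuation, they would give a point of $\R^2/\Z^2$ fixed by the monodromy group. Since $J$ has a singular fibre, this group is either finite and non-trivial or of finite index in $SL_2(\Z)$. So it has an element without eigenvalue $1$, and $\sigma$ would have finite order.

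The form $dx+\tau\,dy=dz-y\,d\tau$ has type $(1,0)$. Hence at each point the differential of $(x,y)$ is either zero or an orientation preserving isomorphism, and the latter holds on a dense open set. So $1,x,y$ are linearly independent over $\Q$ for a dense set of $b$. For these $b$, every orbit of $f$ in $X_b$ is dense in $X_b$.

The map $\pi'h$ is continuous and $f$-invariant, so it is constant on these fibres. As $\pi$ is open, it is constant on all fibres. Thus $\pi'h=\varphi\pi$ with $\varphi$ continuous and surjective. Each set $\varphi^{-1}(b')=\pi(h^{-1}(X'_{b'}))$ is connected. If it had more than one point, the curve $X'_{b'}$ would contain uncountably many disjoint embedded tori. By invariance of domain each of them would contain a non-empty open subset of the curve, which is impossible. So $\varphi$ is a homeomorphism.

Let $b\in B^\circ$ be such that $\Z\sigma(b)$ is dense in $J_b$, and let $p\in X_b$. The continuous map $a\mapsto h(p+a)-h(p)$ takes $k\sigma(b)$ to $k\sigma'(\varphi(b))$ for all $k\in\Z$. It is therefore a homomorphism, and its action on $H_1$ shows that it equals $A$. By continuity \eqref{affine} holds over all of $B^\circ$.

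Since $B^\circ$ is connected, $A$ preserves the orientation of all fibres or of none. In the second case we replace $X'$ by $\overline{X'}$. In corresponding oriented bases, $\sigma$ and $\sigma'\varphi$ now have the same Betti coordinates. On each base these are orientation preserving local coordinates on a dense open set, so $\varphi$ preserves orientation.
\end{proof}

From now on we use corresponding bases of $V$ and $V'$, and we regard functions on $B'$ as continuous functions on $B$ by means of $\varphi$. Put $w=\tau'-\tau$. Then
\begin{equation}\label{basic}
z=x+\tau y,\qquad z'=x+\tau'y,\qquad z'-z=wy .
\end{equation}

\begin{lemma}
We have $w=0$.
\end{lemma}

For its proof we need a local statement. Fix any point of $B$, pass to cyclic covers as in (I) or (II) on both $B$ and $B'$, and lift $\varphi$. The two surfaces have the same local monodromy, so they fall in the same case, with the same $n$. The function $w$ is single-valued on the punctured disc.

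\begin{lemma}
On a sufficiently small punctured disc, either $w$ vanishes identically, or $w$ has no zeros and its winding number about the centre is non-negative.
\end{lemma}

\begin{proof}
It suffices to find a function $g$ holomorphic at the centre, and a real continuous function $\lambda$ without zeros on the punctured disc, such that
\begin{equation}\label{model}
g=(1+o(1))\,\lambda w .
\end{equation}
Indeed, if $g\equiv0$ then $w\equiv0$. Otherwise $w$ has no zeros and has the same winding number as $g$. If $w$ has a finite non-zero limit, we can take $\lambda=1$ and $g$ constant.

\smallskip
\emph{Case} (I). We may assume that $w(0)=0$. Subtract $x(0)$ from $x$ and $y(0)$ from $y$, and change $z,z'$ according to \eqref{basic}. Then $z$ and $z'$ are still holomorphic, each in its own complex structure. They vanish at the centre but not identically. Choose coordinates $s,s'$ on the two discs with $z=s^k$ and $z'=(s')^{k'}$.

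Since $|y|\le|z|/\im\tau$, we get $z'=z(1+O(w))$. Comparing winding numbers gives $k=k'$. After multiplying $s'$ by a $k$-th root of unity, we have $s'=s(1+O(w))$. Therefore
\[
w=\tau'(s')-\tau(s)=\tau'(s)-\tau(s)+O(sw),
\]
where $\tau'(s)$ is the power series of $\tau'$ evaluated at $s$. This is \eqref{model} with $\lambda=1$ and $g(s)=\tau'(s)-\tau(s)$.

\smallskip
\emph{Case} (II). Here $y=l/n+\im z_0/\im\tau$ tends to $l/n$. The same holds for $X'$, so $l=l'$. Subtract $l/n$ from $y$ and change $z,z'$ accordingly. Then $z=z(q)$ and $z'=z'(q')$ are holomorphic at $0$, and
\begin{equation}\label{cusp}
y=\frac{\im z}{\im\tau}=\frac{\im z'}{\im\tau'},\qquad
z'(q')-z(q)=wy,\qquad q'=qe^{2\pi iw/n}.
\end{equation}
Also $\im\tau=\frac n{2\pi}\log\frac1{|q|}$, and similarly for $\tau'$. There are three possibilities.

(a) $z(0)\ne z'(0)$. Then $wy$ has a non-zero limit. Take $\lambda=y$ and $g$ constant.

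(b) $z(0)=z'(0)\notin\R$. Then $|y|$ is comparable both with $1/\im\tau$ and with $1/\im\tau'$, so $q=o(y)$ and $q'=o(y)$. Since $wy=O(q)+O(q')$, we get $w\to0$, and hence $q'-q=O(qw)$. Thus
\[
wy=z'(q)-z(q)+O(qw).
\]
Take $\lambda=y$ and $g(q)=z'(q)-z(q)$.

(c) $z(0)=z'(0)\in\R$. Subtract this number from $x$, $z$ and $z'$. The Betti coordinates are not constant, so
\[
z=\alpha q^k+\cdots,\qquad z'=\alpha'(q')^{k'}+\cdots,\qquad \alpha\alpha'\ne0,\quad k,k'\ge1 .
\]
Put $r=z'(q')/z(q)$. By \eqref{cusp}, the imaginary parts of $z$ and $z'$ have the same sign, and $z=z'$ where they vanish. So $r$ is never a negative real number. Hence $r$ has winding number zero, $k=k'$, and the principal logarithm $\Log r$ is continuous. With $\kappa=2\pi ik/n$ we have $r=(\alpha'/\alpha)e^{\kappa w}(1+o(1))$. The punctured disc is connected, so there is a constant $w_0$ with
\begin{equation}\label{log}
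\Log r=\kappa(w-w_0)+o(1).
\end{equation}

Let $M=\max(|r-1|,|r^{-1}-1|)$. Then $|\Log r|\le\pi+M$, so $w=O(1+M)$. On the other hand, $r-1=wy/z$ and $1-r^{-1}=wy/z'$, while $y=o(z)$ and $y=o(z')$ by \eqref{cusp}. Hence $M\le o(1)(1+M)$. It follows that $M\to0$, and $w\to w_0$ by \eqref{log}.

It remains to treat $w_0=0$. In that case
\[
z'(q')-z'(q)=\kappa\alpha'q^kw\,(1+o(1)),\qquad wy=o(q^k)\,w .
\]
Substituting in \eqref{cusp}, we obtain \eqref{model} with $\lambda=1$ and
\[
g(q)=\frac{z(q)-z'(q)}{\kappa\alpha'q^k},
\]
which is holomorphic at $0$.
\end{proof}

\begin{proof}[Proof of Lemma 2]
We distinguish three cases.

\smallskip
\emph{Case} 1. The function $j$ is not constant.

Let $\Delta$ be the modular discriminant. A change of basis acts on $\tau$ and $\tau'$ by the same matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$, and it divides $w$ by $(c\tau+d)(c\tau'+d)$. Since $\Delta$ has weight $12$,
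\[
F=\Delta(\tau)\,\Delta(\tau')\,w^{12}
\]
is a single-valued continuous function on $B^\circ$. Its zeros are those of $w$.

By Lemma 3, the set of points near which $w$ vanishes identically is open and closed in $B^\circ$. Suppose that it is empty. Lemma 3 then shows that the zeros of $F$ do not accumulate anywhere in $B$. So $F$ maps the complement of a finite subset of $B$ to $\C^*$. Small positive circles about the points of this subset together bound in the complement. Hence the winding numbers of $F$ along them add up to zero.

The sign of each winding number can be computed on the cyclic cover. There $\Delta(\tau)$ and $\Delta(\tau')$ each have winding number $0$ in case (I) and $n>0$ in case (II). By Lemma 3, all the winding numbers of $F$ are non-negative, and they are positive at the poles of $j$. Since $j$ has a pole, this is a contradiction.

\smallskip
In the remaining cases $j$ is constant. The common monodromy group is finite, so $j'$ is constant too, and $\tau,\tau'$ are locally constant.

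\smallskip
\emph{Case} 2. The monodromy group has an element other than $\pm1$.

This element fixes both $\tau$ and $\tau'$, and it has only one fixed point in the upper half-plane.

\smallskip
\emph{Case} 3. The monodromy group is $\{\pm1\}$.

Here we use the continuity of $h$ along a singular fibre. The surface $J$ has a fibre of type $I_0^*$ over some point $b$, and $J'$ has one over $\varphi(b)$. Such fibres are not multiple. So near them the relatively minimal models of $X$ and $X'$ can be identified with $J$ and $J'$.

Pass to double covers with coordinates $s,s'$, where $s^2$ and $(s')^2$ are coordinates on $B$ and $B'$, and lift $\varphi$. In a basis of $V$ on the cover, the holomorphic sections of $\cL$ near $b$ are the odd holomorphic functions of $s$. Thus $s$ generates $\cL$. The map $\exp$ is injective on the fibre $\cL_b$. The same holds for $\cL'$. The map $A$ is induced by the real linear map
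\[
L(x+\tau y)=x+\tau'y,\qquad\text{that is,}\qquad L(z)=\alpha z+\beta\bar z,\quad|\alpha|>|\beta| .
\]
Since $L(1)=1$, it suffices to prove that $\beta=0$.

The group of components is $(\Z/2)^2$. So $2\sigma=\exp\xi(s)$ and $2\sigma'=\exp\xi'(s')$ for non-zero odd holomorphic functions $\xi,\xi'$. The difference $L(\xi)-\xi'$ lies in the lattice and tends to zero, so it vanishes. Comparing winding numbers, we see that $\xi$ and $\xi'$ vanish to the same order. Hence $|s'|/|s|$ is bounded above and below by positive constants.

Choose a local holomorphic section $p_0$ of $X$ at $b$. For $r\in\C$ let $p_r$ be the local holomorphic section $p_0+\exp(rs)$. The points $p_r(b)$ are distinct. So for all but finitely many $r$, the point $h(p_r(b))$ is a smooth point of the reduced fibre of $X'$. The fibre has multiplicity one there, since otherwise the continuous section $hp_r\varphi^{-1}$ would give a continuous root of a coordinate on $B'$. For these $r$, the image of $hp_r$ in $J'$ is a continuous section of the family of Lie groups.

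Every complex number is a difference of two such values of $r$. Subtracting the corresponding sections and using \eqref{affine}, we find that $\exp L(rs)$ extends continuously over the centre for every $r\in\C$. The function $L(rs)/s'$ is bounded, and $\exp$ is injective on the central fibre of $\cL'$. So this function has a limit as $s\to0$. For $r=1$ the limit is not zero. Therefore
\[
\frac{L(is)}{L(s)}=i\,\frac{\alpha s-\beta\bar s}{\alpha s+\beta\bar s}
\]
has a limit as $s\to0$. This forces $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma 2 and \eqref{basic}, $\tau'\circ\varphi=\tau$ and $z'\circ\varphi=z$. The holomorphic functions $\tau'$ and $z'$ are not both constant. So $\varphi$ is holomorphic outside a discrete subset of $B^\circ$. Being continuous, it is holomorphic on $B$. The equality of periods says that $A$ is a holomorphic isomorphism over $B^\circ$. It identifies the functional and homological invariants of $J$ and $J'$, so it extends over $B$ \cite{K}.
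\end{proof}

\section{Topological classification of twists}

In this section all elliptic surfaces are relatively minimal. Theorem 1 recovers $J$, and we now determine how much of $X$ is recovered. We use three more local facts from \cite{K}. Let $U\subset B$ be a small disc, let $U^*\subset B^\circ$ be the disc without its centre, and put $X_U=\pi^{-1}(U)$.

\begin{itemize}
\item[(A)] If $a$ is a continuous section of $J$ over $U$, then $a=a_0+\exp v$ over $U^*$, where $a_0$ is a holomorphic section of $J$ over $U$ and $v$ is a continuous section of $\cL$ over $U^*$.
\item[(B)] For a continuous section $v$ of $\cL$ over $U^*$ the following are equivalent: $v$ extends holomorphically over $U$; the section $\exp v$ does; translation by $\exp v$ extends to an automorphism of $X_U$.
\item[(C)] Let the central fibre have multiplicity $m\ge1$, and let $\nu:\widetilde U\to U$ be the map $u\mapsto u^m$. The normalized base change $\widetilde X\to\widetilde U$ is an unramified cyclic cover of $X_U$, and it has a section. Its Jacobian $\widetilde J$ has Lie algebra $\nu^*\cL$.
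\end{itemize}

Let us recall why (A) and (B) hold. Let $T$ be the local monodromy. The obstruction to a continuous logarithm of a section over $U^*$ lies in $H^1(U^*,V)=V_b/(T-1)V_b$. The quotient of this group by its torsion is $H_1(J_U,\Z)$. In that quotient the obstruction becomes the class of the loop traced by the section over a circle. So it is torsion for a section which is continuous on $U$. Finally, the obstruction identifies the group of components $J(U)/\exp\cL(U)$ with the torsion subgroup, and single-valued sections of $V$ over $U^*$ extend holomorphically as sections of $\cL$.

\begin{definition}
Let $t\in H^1(B,\cL)$. Represent $t$ by a cocycle $(v_{ij})$ on a finite cover of $B$ by small discs $U_i$, such that each point of $B\setminus B^\circ$ lies in the closure of only one disc. Glue the surfaces $X_{U_i}$ by the translations $\exp v_{ij}$. The result is an elliptic surface $X_t$ with Jacobian $J$, which we call a \emph{Tate--Shafarevich deformation} of $X$. A twist $f$ of $X$ commutes with the gluing maps and gives a twist $f_t$ of $X_t$.
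\end{definition}

This construction is due to Kodaira \cite{K}.

\begin{theorem}
Let $f$ and $f'$ be twists of relatively minimal elliptic surfaces $X$ and $X'$, where $\chi(\cO_X)>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ and $f'$ are conjugate by a homeomorphism.
\item[(ii)] $f$ and $f'$ are conjugate by a $C^\infty$ diffeomorphism.
\item[(iii)] One of the pairs $(X',f')$ and $(\overline{X'},f')$ is isomorphic to $(X_t,f_t)$ for some $t\in H^1(B,\cL)$.
\end{itemize}
\end{theorem}

The theorem follows from Theorem 1 and the next lemma.

\begin{lemma}
Let $X$ and $X'$ have the same base $B$ and the same Jacobian $J$. Let $h:X\to X'$ be a homeomorphism over $B$ which commutes with the action of $J$ over $B^\circ$. For a small disc $U$ about any point of $B$, there are a biholomorphic map $k:X_U\to X'_U$ and a continuous section $v$ of $\cL$ over $U\cap B^\circ$ such that
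\[
h=k+\exp v\quad\text{over }U\cap B^\circ .
\]
The section $v$ is unique up to adding a holomorphic section of $\cL$ over $U$.
\end{lemma}

\begin{proof}
Uniqueness follows from (B). If $U\subset B^\circ$, take any $J$-equivariant isomorphism $k$. Then $h-k$ is a continuous section of $J$ over the disc $U$, and it has a continuous logarithm.

Now let the centre of $U$ be a point of $B\setminus B^\circ$, and let $m,m'$ be the multiplicities of the two central fibres. By (C) there is a holomorphic map $p:\widetilde U\to X_U$ with $\pi p=\nu$. The map $hp$ lifts to the unramified cover $\widetilde X'$ of $X'_U$. So $u^m$ has a continuous root of degree $m'$, and $m'$ divides $m$. By symmetry $m=m'$.

Choose a holomorphic map $p':\widetilde U\to X'_U$ with $\pi'p'=\nu$. It identifies $\widetilde X'$ with $\widetilde J$, and $hp$ becomes a continuous section of $\widetilde J$ over $\widetilde U$. By (A) we can change $p'$ so that
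\[
hp=p'+\exp\tilde v,
\]
where $\tilde v$ is a continuous section of $\nu^*\cL$ over the punctured disc.

Let $\zeta^m=1$. Both $p(\zeta u)-p(u)$ and $p'(\zeta u)-p'(u)$ are holomorphic sections of $\widetilde J$ over $\widetilde U$. Since $h$ commutes with $J$, their difference is $\exp(\tilde v(\zeta u)-\tilde v(u))$. By (B), $\tilde v(\zeta u)-\tilde v(u)$ is holomorphic on $\widetilde U$. Define $v$ on $U^*$ by
\[
v(u^m)=\frac1m\sum_{\zeta^m=1}\tilde v(\zeta u).
\]
Then $\tilde v-\nu^*v$ is holomorphic on $\widetilde U$.

The map $k=h-\exp v$ commutes with $J$ and takes $p$ to the holomorphic section $p'+\exp(\tilde v-\nu^*v)$. So its lift extends to the isomorphism $\widetilde X\cong\widetilde J\cong\widetilde X'$ given by these two sections. By continuity this isomorphism commutes with the covering groups. It therefore descends to a biholomorphic map $X_U\to X'_U$.
\end{proof}

In the situation of Lemma 4, write $h=k_i+\exp v_i$ over the discs $U_i$. The differences $v_i-v_j$ are holomorphic. Their class
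\[
t(h)\in H^1(B,\cL)
\]
depends only on $h$, by the uniqueness in the lemma.

\begin{proof}[Proof of Theorem 2]
Suppose (i) holds. After conjugating $X'$ if necessary, we identify $B'$, $J'$, $\sigma'$ with $B$, $J$, $\sigma$ by Theorem 1. Then Lemma 4 applies. The map $k_i^{-1}k_j$ is the translation by $\exp(v_i-v_j)$. So the maps $k_i$ give an isomorphism $(X_t,f_t)\cong(X',f')$ with $t=t(h)$. This proves (iii).

Conversely, let $t$ be given by a cocycle $(v_{ij})$. With a partition of unity we can write $v_{ij}=v_i-v_j$, where the $v_i$ are smooth and vanish near $B\setminus B^\circ$. The translations $\exp v_i$ glue to a diffeomorphism $X\to X_t$ which conjugates $f$ to $f_t$. So (iii) implies (ii), and (ii) implies (i).
\end{proof}

\section{Rigidity of groups of automorphisms}

An automorphism $g$ of a compact K\"ahler surface is \emph{parabolic} if the norm of $(g^n)^*$ on $H^2$ grows like $n^2$. This property is preserved by topological conjugacy. We use the following theorem, which goes back to \cite{Gi,C1}; see \cite[Theorem 3.1]{CD1}. \emph{A parabolic automorphism of a compact K\"ahler surface preserves an elliptic fibration. If the surface is not a torus, it acts on the base with finite order.} In the latter case some power of it is a twist.

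\begin{theorem}
Let $X$ and $X'$ be compact K\"ahler surfaces, where $\chi(\cO_X)>0$. Let $\Gamma\subset\Aut(X)$ be a group which contains a parabolic element and does not preserve its fibration. Let $\Gamma'\subset\Aut(X')$ be a countable group. Then every homeomorphism $h:X\to X'$ which takes each $\Gamma$-orbit into a $\Gamma'$-orbit is holomorphic or antiholomorphic.
\end{theorem}

The passage from orbits to a conjugacy is a standard application of Sierpi\'nski's theorem. That theorem says that an interval $[0,1]$ has no non-trivial partition into countably many closed sets.

\begin{lemma}
Let $\Gamma'$ be a countable group of automorphisms of a connected complex manifold $X'$. A continuous map $g:X'\to X'$ with $g(p)\in\Gamma'p$ for all $p$ belongs to $\Gamma'$.
\end{lemma}

\begin{proof}
Let $W$ be the set of points with trivial stabilizer. Its complement is a countable union of proper analytic subsets, so $W$ is dense. It is also path connected. Indeed, in a coordinate ball the complex line through two points of $W$ meets the complement of $W$ in a countable set. The sets $\{p\in W\mid g(p)=\gamma(p)\}$, for $\gamma\in\Gamma'$, are closed in $W$ and form a partition of it. By Sierpi\'nski's theorem one of them is all of $W$. Then $g=\gamma$ by continuity.
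\end{proof}

\begin{proof}[Proof of Theorem 3]
By Lemma 5, $\gamma'=h\gamma h^{-1}$ is holomorphic for every $\gamma\in\Gamma$. Let $f\in\Gamma$ be the given parabolic element. Then $f'$ is parabolic too. The surface $X$ is elliptic with positive Euler number, so neither $X$ nor $X'$ is a torus. Replacing $f$ by a power, we may assume that $f$ and $f'$ are twists. By Theorem 1 we may assume that $\pi'h=\varphi\pi$ with $\varphi$ biholomorphic.

Choose $\gamma\in\Gamma$ which does not preserve $\pi$. Then $(\pi,\pi\gamma):X\to B\times B$ is surjective, and
\[
(\pi',\pi'\gamma')\circ h=(\varphi\pi,\varphi\pi\gamma).
\]
So $(\pi',\pi'\gamma')$ is surjective, and it is locally biholomorphic outside a proper analytic subset $Z\subset X'$. The identity shows that $h$ is holomorphic outside $h^{-1}(Z)$. Thus $h^{-1}$ is continuous on $X'$ and holomorphic on $X'\setminus Z$. By Riemann's extension theorem it is holomorphic, and so is $h$.
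\end{proof}

Now let $X$ be a projective K3 surface. In the terminology of \cite{N3}, the lattice $S_X$ is $2$-reflective of \emph{elliptic type} if $\Aut(X)$ is finite. It is $2$-reflective of \emph{parabolic type} if $\Aut(X)$ is infinite and preserves an elliptic fibration. There are finitely many such lattices of rank $\ge6$ \cite{N1,N2}, and they are listed in \cite{N1,BM,Y}.

We also use the following theorem from \cite{N1}, recalled in \cite[3.2]{N3}. \emph{If $\rk S_X\ge6$ and $\Aut(X)$ is infinite, then some elliptic fibration of $X$ has an infinite stabilizer in $\Aut(X)$.} An automorphism is \emph{symplectic} if it acts trivially on $H^2(X,\cO_X)$.

\begin{theorem}
Let $X$ be a projective K3 surface with $\rk S_X\ge6$ and infinite automorphism group. Let $h:X\to X'$ be a homeomorphism onto a complex K3 surface which takes each $\Aut(X)$-orbit into an $\Aut(X')$-orbit. After replacing $X'$ by $\overline{X'}$ if necessary, the following hold.

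\textup{(i)} If $S_X$ is not of parabolic type, then $h$ is holomorphic.

\textup{(ii)} If $S_X$ is of parabolic type, then $X'$ is a Tate--Shafarevich deformation $X_t$ of the invariant fibration. Moreover:
\begin{itemize}
\item[(a)] if the fibration has a section, then $h$ is holomorphic;
\item[(b)] if some automorphism of $X$ is not symplectic, then there is a biholomorphic map $k:X\to X'$ with $k\gamma k^{-1}=h\gamma h^{-1}$ for all $\gamma\in\Aut(X)$;
\item[(c)] if all automorphisms of $X$ are symplectic, then every $X_t$ occurs as $X'$ for some $h$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\pi:X\to B=\mathbb P^1$ be an elliptic fibration with infinite stabilizer $G$. For the parabolic type we take the invariant one. There are at least three singular fibres. Otherwise the monodromy would be abelian, $j$ would be constant, and the Euler number of $X$ would be at most $2\cdot10<24$. So $G$ acts on $B$ through a finite group. An element which is trivial on $B$ acts on $\cL$ by a root of unity of order at most $6$. Hence $G$ acts on the pair $(B,\cL)$ through a finite group.

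The kernel of this action is an infinite subgroup of the Mordell--Weil group of $J$, which is finitely generated. So $G$ contains a twist $f$. It fixes the isotropic class of a fibre and has infinite order on $H^2(X,\Z)$, so it is parabolic.

If $S_X$ is not of parabolic type, then $\Aut(X)$ does not preserve $\pi$. Since $\Aut(X')$ is countable, Theorem 3 gives (i).

Now let $G=\Aut(X)$. By Lemma 5, each $\gamma'=h\gamma h^{-1}$ is holomorphic. As in the proof of Theorem 3, we may assume that $f'$ is a twist. By Theorem 2 and its proof, $X'\cong X_t$ with $t=t(h)$. The maps $\gamma$ and $\gamma'$ act in the same way on $B$ and $V$, hence on $J$ and $\cL$. If $h=k_i+\exp v_i$ over $U_i$, then
\begin{equation}\label{natural}
h=\gamma'h\gamma^{-1}=\gamma'k_i\gamma^{-1}+\exp(\gamma_*v_i)\quad\text{over }\gamma(U_i).
\end{equation}
So $t(h)$ is $G$-invariant. We have $\cL\cong R^1\pi_*\cO_X$, and therefore $H^1(B,\cL)\cong H^2(X,\cO_X)\cong\C$ as $G$-modules.

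In case (b) it follows that $t(h)=0$. The $v_i$ can then be chosen to agree, so $h=k+\exp v$ over $B^\circ$ with $k:X\to X'$ biholomorphic. This expression is unique because $H^0(B,\cL)=0$. By \eqref{natural}, $\gamma'k\gamma^{-1}=k$ and $\gamma_*v=v$ for all $\gamma\in G$. This proves (b).

In case (a), the fibrewise inversion belongs to $G$. It is trivial on $B$ and acts by $-1$ on $\cL$. So (b) applies and $v=-v$. Hence $h=k$.

In case (c), represent $t$ by a smooth $\cL$-valued $(0,1)$-form $\theta$ which vanishes near the critical values. Averaging over the finite group through which $G$ acts, we can take $\theta$ to be $G$-invariant. Solve $\bar\partial v_i=\theta$ on $U_i$. The translations $\exp v_i$ give a diffeomorphism $X\to X_t$. By (B), the complex structure on $X$ pulled back from $X_t$ depends only on $\theta$. It is therefore $G$-invariant.
\end{proof}

In particular, in cases (i) and (ii)(a), the normalizer of $\Aut(X)$ in the group of all homeomorphisms of $X$ consists of the holomorphic and antiholomorphic automorphisms. Case (i) includes the lattices of hyperbolic type from \cite{N3} of rank $\ge6$.

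\section{Some examples}

\subsection{One twist of a K3 surface}

For an elliptic K3 surface $J$ with a section, the analytic Tate--Shafarevich group is $H^2(J,\cO_J^*)$ \cite[Ch.~11, \S5]{H}. This is a quotient of $H^1(B,\cL)=H^2(J,\cO_J)$. So any two elliptic K3 surfaces with Jacobian $J$ are Tate--Shafarevich deformations of each other, and Theorem 2 takes the following form.

\begin{corollary}
Two twists of K3 surfaces are topologically conjugate if and only if the pairs $(J,\sigma)$ and $(J',\sigma')$ are isomorphic or complex conjugate.
\end{corollary}

For example, the K3 surfaces with Picard lattice $U\oplus\langle-2k\rangle$, $k\ge2$, considered in \cite{N3}, depend on $17$ complex parameters. They have a Jacobian fibration with Mordell--Weil group $\Z$. A single twist of this fibration, regarded as a homeomorphism, determines the surface within the family up to complex conjugation.

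\subsection{Enriques and Halphen surfaces}

A Halphen surface is a relatively minimal rational elliptic surface. For these surfaces and for Enriques surfaces we have $B=\mathbb P^1$ and $\cL=\cO(-1)$, so $H^1(B,\cL)=0$.

\begin{corollary}
If two twists of Enriques or Halphen surfaces are conjugate by a homeomorphism, then they are conjugate by a holomorphic or antiholomorphic isomorphism.
\end{corollary}

\subsection{The role of the hypotheses}

The condition $\chi(\cO_X)>0$ cannot be dropped. For an elliptic curve $E$, the linear action of $SL_2(\Z)$ on $E\times E$ contains twists of different fibrations, and its topological conjugacy class does not depend on $E$. On the Kummer surface of $E\times E$, however, one such twist already determines $E$ up to complex conjugation. By Case 3 of Lemma 2, the conjugacies between tori with different periods do not extend continuously to the exceptional curves.

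The elliptic type must be excluded from Theorem 4. For a very general surface with such a Picard lattice, the finite group $\Aut(X)$ acts on a non-trivial family of deformations of $X$. All members of this family are equivariantly diffeomorphic.

Our proof needs a parabolic element. Theorem 3 applies in every Picard rank when there is one, but in ranks $\le5$ an infinite group $\Aut(X)$ may have none. An example is the lattice $U(11)\oplus\langle-2\rangle$ of \cite[3.3]{N3}. We do not know whether such groups, or single automorphisms of positive entropy, are topologically rigid.

\end{document}
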